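\documentclass[12pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Dc}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Polynomially computable kernels in claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A kernel of a digraph is a stable set that receives an arc from every other vertex. Pass-Lanneau, Igarashi, and Meunier showed that a kernel can be found in polynomial time in any clique-acyclic orientation of a claw-free perfect graph. We strengthen their theorem in two directions. First, perfection is not needed: in a clique-acyclic orientation of any claw-free graph, one can decide in polynomial time whether a kernel exists, and find one if so. It is even enough to exclude one of the four orientations of the claw, whereas excluding the three others leaves the problem NP-complete. The proof rests on a persistency property of a linear program and uses no decomposition theorem. Second, we give a polynomial algorithm for clique-acyclic super-orientations of claw-free perfect graphs, which solves a problem left open by these authors. The two extensions cannot be made simultaneously unless $\mathrm{P}=\mathrm{NP}$.
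\end{abstract}

\maketitle

\section{Introduction}

Let $D=(V,A)$ be a digraph. A set $K\subseteq V$ is a \emph{kernel} of $D$ if it is \emph{stable} (no arc joins two of its vertices) and \emph{absorbing} (each vertex outside $K$ has an out-neighbor in $K$). The notion goes back to the solutions of games of von Neumann and Morgenstern~\cite{vNM}. A directed cycle of odd length has no kernel. The existence question is NP-complete~\cite{Chvatal}, already for digraphs of maximum degree three~\cite{Fraenkel}.

We use the terminology of~\cite{PIM}. A \emph{super-orientation} of a graph replaces each edge by one arc or by two opposite arcs. It is an \emph{orientation} if the second possibility never occurs. It is \emph{clique-acyclic} if each non-empty clique has a \emph{sink}, that is, a vertex receiving an arc from all other vertices of the clique. For an orientation, this just means that there is no directed triangle.

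Boros and Gurvich~\cite{BG} proved that all clique-acyclic super-orientations of perfect graphs have kernels; see~\cite{AH} for a short proof. The complexity of finding such a kernel remained open until Cs\'aji~\cite{Csaji} recently showed that the problem is PPAD-hard, even for orientations. Polynomial algorithms are thus to be expected only for special classes.

The classical example is that of line-graphs of bipartite graphs, where kernels are stable matchings~\cite{GS,Maffray}. Pass-Lanneau, Igarashi, and Meunier~\cite{PIM} gave algorithms for clique-acyclic super-orientations of chordal graphs and of DE graphs. The latter algorithm has since been applied to stable matchings in network hypergraphs~\cite{CK}. Their main theorem deals with \emph{claw-free} graphs, those without an induced $K_{1,3}$: a kernel can be computed in polynomial time in a clique-acyclic orientation of a claw-free perfect graph. They left the case of super-orientations open. For claw-free graphs that are not perfect, algorithms are known in special cases. Irving's algorithm for stable roommates~\cite{Irving} handles clique-acyclic orientations of line-graphs, and Jartoux~\cite{Jartoux} handles all super-orientations of fuzzy circular interval graphs.

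We prove two theorems, each of which contains the main theorem of~\cite{PIM}. A \emph{fan-out claw} of a digraph is an induced subdigraph with four vertices $a,b,v,c$ and exactly three arcs $(a,v)$, $(b,v)$, $(v,c)$. It is one of the four orientations of $K_{1,3}$.

\begin{theorem}\label{thm:orient}
There is a polynomial algorithm that, given a clique-acyclic orientation with no fan-out claw, returns a kernel or correctly reports that there is none. In particular, this applies to the clique-acyclic orientations of all claw-free graphs.
\end{theorem}

\begin{theorem}\label{thm:super}
There is a polynomial algorithm that, given a clique-acyclic super-orientation of a claw-free perfect graph, returns a kernel.
\end{theorem}

The algorithm of Theorem~\ref{thm:orient} is greedy and solves one linear program per vertex. It is correct because of a persistency property, similar to that of Nemhauser and Trotter for stable sets~\cite{NT}: if there is a kernel at all, then the vertices of value~$1$ in any solution of the program lie in a common kernel. Several ingredients have ancestors in the theory of stable matchings. Linear programming was applied to stable roommates by Abeledo and Rothblum~\cite{AR} and by Teo and Sethuraman~\cite{TS}, and recently to kernels of line multigraphs by Xiao~\cite{Xiao}. Our Lemma~\ref{lem:tight} is an analogue of the complementary slackness identities of~\cite{AR}, and the exchange that follows it resembles Irving's rotations. The role of fan-out was brought to light by Mayr and Subramanian~\cite{MS} and by Feder~\cite{Feder} for stable configurations of Boolean networks. It explains our terminology: whether a vertex belongs to a kernel is determined by its out-neighbors, so that a fan-out claw passes the status of $c$ on to both $a$ and~$b$.

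For Theorem~\ref{thm:super}, we follow the plan of~\cite{PIM}, which combines clique-cutsets with the structure theorem for claw-free perfect graphs. The new step is the treatment of augmentations in the presence of opposite arcs.

We close the introduction by discussing how far the hypotheses can be relaxed. In Theorem~\ref{thm:orient}, the choice of the claw is forced: the existence problem is NP-complete when the three other orientations of the claw are excluded instead (Proposition~\ref{prop:claws}). It is also NP-complete for clique-acyclic super-orientations of line-graphs (Proposition~\ref{prop:ties}). Hence super-orientations cannot be allowed in Theorem~\ref{thm:orient}, and perfection cannot be dropped from Theorem~\ref{thm:super}. Without clique-acyclicity, the problem is NP-complete for super-orientations of line-graphs of bipartite graphs (\cite{Aziz}, see also~\cite{Jartoux}). Finally, the PPAD-hard instances of~\cite{Csaji} are built on intersection graphs of sets of size at most three. They have no induced $K_{1,4}$, so $K_{1,3}$ cannot be replaced by a larger star in Theorem~\ref{thm:super}. One intermediate question is not settled here: is kernel computation polynomial in super-orientations of claw-free graphs under the sole promise that every induced subdigraph has a kernel?

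\section{Relaxations, augmentations, and kernels}\label{sec:tools}

The two subsections below are independent, and provide the tools for Theorems~\ref{thm:orient} and~\ref{thm:super} respectively. We write $u\to v$ when $(u,v)$ is an arc. The sets of out-neighbors and in-neighbors of $v$ are $N^+(v)$ and $N^-(v)$, and we put $N^+[v]=N^+(v)\cup\{v\}$ and $N^-[v]=N^-(v)\cup\{v\}$. For $f\in\mathbb{R}^V$, the \emph{weight} of a set $S$ is $f(S)=\sum_{v\in S}f_v$, and $\supp f$ is the support of $f$. The incidence vector of $S$ is $\one_S$.

\subsection{A linear relaxation}

In this subsection, $D=(V,A)$ is a clique-acyclic orientation with no fan-out claw. It has the following three properties.
\begin{itemize}
\item[(T)] If $u\to v\to w$ and the vertices $u$ and $w$ are adjacent, then $u\to w$.
\item[(F)] For each arc $v\to c$, the set $N^-(v)\setminus N^-(c)$ is a clique.
\item[(S)] A stable set that meets $N^+[v]$ has at most one vertex in $N^-[v]$.
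\end{itemize}
Property (T) is clique-acyclicity. By (T), no vertex of $N^-(v)\setminus N^-(c)$ is adjacent to $c$, so two non-adjacent vertices of this set would form a fan-out claw with $v$ and $c$. This gives (F). Property (S) is clear if the stable set contains $v$, and follows from (F) if it contains an out-neighbor $c$ of $v$.

Consider the polytope
$$
P(D)=\left\{f\in\mathbb{R}_{\geq 0}^V \colon\ f(N^-[v])\leq 1\leq f(N^+[v])\ \text{ for all } v\in V\right\}.
$$
By (S), it contains the incidence vector of every kernel. It may be non-empty when there is no kernel, as the directed cycle of length five shows. The purpose of this subsection is to prove the following persistency property.

\begin{proposition}\label{prop:persist}
Let $K$ be a kernel of $D$ and let $f\in P(D)$. Then $D$ has a kernel $K'$ such that
$$\{v\in V\colon f_v=1\}\ \subseteq\ K'\ \subseteq\ K\cup\supp f.$$
\end{proposition}

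We start from the identity
\begin{equation}\label{eq:count}
\sum_{v\in V}g_v\,f(N^+[v])=\sum_{v\in V}f_v\,g(N^-[v]),
\end{equation}
which holds for all $f,g\in\mathbb{R}^V$ because $u\in N^+[v]$ is equivalent to $v\in N^-[u]$.

\begin{lemma}\label{lem:tight}
Let $f,g\in P(D)$. Then $f(V)=g(V)$, and $f(N^+[v])=f(N^-[v])=1$ for all $v\in\supp g$.
\end{lemma}

\begin{proof}
Using~\eqref{eq:count} twice, we get
\begin{align*}
g(V)&\leq\sum_v g_v\,f(N^+[v])=\sum_v f_v\,g(N^-[v])\leq f(V),\\
f(V)&\leq\sum_v f_v\,g(N^+[v])=\sum_v g_v\,f(N^-[v])\leq g(V).
\end{align*}
All four inequalities are therefore equalities. The first and the last give the two claimed values.
\end{proof}

Now fix $K$ and $f$ as in Proposition~\ref{prop:persist}, and let $W=\supp f$. Weights always refer to $f$. Lemma~\ref{lem:tight}, applied to the pairs $(f,f)$ and $(f,\one_K)$, gives
\begin{equation}\label{eq:tight}
f(V)=|K|\qquad\text{and}\qquad f(N^+[v])=f(N^-[v])=1\quad\text{for all }v\in W\cup K.
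\end{equation}
Applied to the pair $(\one_K,f)$, it shows that each $z\in W\setminus K$ has exactly one in-neighbor $p(z)$ and exactly one out-neighbor $s(z)$ in $K$. The sets
$$I_k=N^-(k)\cap W\qquad (k\in K)$$
are thus pairwise disjoint, and their union is $W\setminus K$. Let
$$R=\{k\in K\setminus W\colon I_k\text{ is a clique}\}.$$
For $k\in R$, the clique $I_k$ has weight $1$ by~\eqref{eq:tight}. Denote its sink by $\tau(k)$. The set $N^-[\tau(k)]$ contains $I_k$ and also has weight $1$, so
\begin{equation}\label{eq:sink}
N^-[\tau(k)]\cap W=I_k\qquad\text{for all }k\in R.
\end{equation}
We define
$$K'=(K\setminus R)\cup\tau(R).$$
Note that $K\cap W\subseteq K'\subseteq K\cup W$. Moreover $|K'|=|K|$, since $\tau$ is injective and takes its values outside $K$. The next three lemmas show that $K'$ is a kernel.

\begin{lemma}\label{lem:inR}
Let $k$ and $m$ be distinct vertices of $K$. If $m$ has an out-neighbor $c$ such that $N^-(c)\cap W\subseteq I_k$, then $m\in R$.
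\end{lemma}

\begin{lemma}\label{lem:stable}
The set $K'$ is stable. Each vertex of $W\setminus K'$ has exactly one in-neighbor and exactly one out-neighbor in $K'$. Each vertex of $R$ has an out-neighbor in $K'$.
\end{lemma}

\begin{lemma}\label{lem:absorb}
The set $K'$ is absorbing.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:inR}]
The vertex $m$ is in $N^-(c)$ but not in $I_k$, so it is not in $W$. The set $I_m$ is disjoint from $I_k$, hence from $N^-(c)$. It is thus contained in $N^-(m)\setminus N^-(c)$, which is a clique by~(F).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $k\in R$. The neighbors of $\tau(k)$ in $K$ are $k$ and $p(\tau(k))$. The second one is also in $R$, by~\eqref{eq:sink} and Lemma~\ref{lem:inR} with $c=\tau(k)$. So $\tau(k)$ has no neighbor in $K\setminus R$. By~\eqref{eq:sink} again, $\tau(k)$ has no in-neighbor $\tau(k')$ with $k'\neq k$. Hence $K'$ is stable.

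For each $z\in W$, the set $N^+[z]$ meets $K'$. Indeed, it contains $z\in K'$ if $z\in K$. Otherwise it contains $s(z)$, and also $\tau(s(z))$ when $s(z)\in R$. With (S), we obtain
$$|N^-[z]\cap K'|\leq 1\leq|N^+[z]\cap K'|\qquad\text{for all }z\in W.$$
On the other hand, \eqref{eq:count} and~\eqref{eq:tight} give
$$\sum_{z\in W}f_z\,|N^+[z]\cap K'|=\sum_{w\in K'}f(N^-[w])=|K'|=f(V),$$
and the same holds with the two signs exchanged. Both cardinalities are thus equal to $1$ for all $z\in W$, which is the second assertion.

Suppose finally that some $\ell\in R$ has no out-neighbor in $K'$. Then $\ell$ differs from $p(\tau(k))$ for all $k\in R$, so $\tau(\ell)$ is its only neighbor in $K'$. Take any $z\in N^+(\ell)\cap W$. This vertex is neither in $K$ nor in $K'$. Its in-neighbor in $K'$ does not belong to $K$, because $p(z)=\ell\notin K'$. It is thus of the form $\tau(k)$ with $k\in R$.

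We claim that $k=\ell$. If not, $\tau(k)$ and $\ell$ are non-adjacent in-neighbors of $z$, and by (F) one of them is an in-neighbor of $s(z)$. As $K$ is stable, it is $\tau(k)$, which means that $s(z)=k$. But then $z\in I_k$ and $z\to\tau(k)$, in contradiction with $\tau(k)\to z$.

We have shown that $N^+(\ell)\cap W\subseteq N^+(\tau(\ell))$. By~\eqref{eq:tight}, the first set has weight $1$ and the second has weight $1-f_{\tau(\ell)}<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorb}]
Suppose that some vertex $u\notin K'$ has no out-neighbor in $K'$. By Lemma~\ref{lem:stable}, $u$ is neither in $W$ nor in $R$. So it is not in $K$, and it has an out-neighbor $\ell\in K$, necessarily in $R$. By Lemma~\ref{lem:stable} again, $\ell$ has an out-neighbor in $K'$. This out-neighbor is of the form $\tau(k)$ with $k\in R\setminus\{\ell\}$.

We first show that
\begin{equation}\label{eq:u}
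N^-(u)\cap W=I_\ell.
\end{equation}
The set $I_\ell\cup\{u\}$ is contained in $N^-(\ell)$. It is disjoint from $N^-(\tau(k))$, by~\eqref{eq:sink} and the choice of $u$. It is thus a clique by (F). The choice of $u$ then forces $\tau(\ell)\to u$, and (T) gives $y\to u$ for every other $y\in I_\ell$. Hence $I_\ell\subseteq N^-(u)$. Since $f(I_\ell)=1$ and $f(N^-[u])\leq 1$, equality~\eqref{eq:u} follows.

Next, $\tau(\ell)$ is the only neighbor of $u$ in $K'$. Indeed, any such neighbor is an in-neighbor. By~\eqref{eq:u}, the only in-neighbor of $u$ in $\tau(R)$ is $\tau(\ell)$. By~\eqref{eq:u} and Lemma~\ref{lem:inR} with $c=u$, any in-neighbor of $u$ in $K$ lies in $R$, hence not in $K'$.

Now take any $z\in N^+(u)\cap W$. It is not in $K'$, so by Lemma~\ref{lem:stable} it has an in-neighbor $w$ and an out-neighbor $w'$ in $K'$. Neither $u$ nor $w$ is an in-neighbor of $w'$. By (F) applied to the arc $z\to w'$, the vertices $u$ and $w$ are adjacent, and so $w=\tau(\ell)$. Therefore $N^+(u)\cap W\subseteq N^+(\tau(\ell))$. The first set has weight at least $1$ because $f_u=0$, while the second has weight $1-f_{\tau(\ell)}<1$. This is a contradiction.
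\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:persist}]
The set $K'$ is a kernel by Lemmas~\ref{lem:stable} and~\ref{lem:absorb}, and it is contained in $K\cup W$. Let $v$ satisfy $f_v=1$. If $v\in K$, then $v\in K\cap W\subseteq K'$. Otherwise, let $k=s(v)$. Since $f(N^-[k])=1$, we have $N^-[k]\cap W=\{v\}$. Hence $k\in R$ and $v=\tau(k)\in K'$.
\end{proof}

\subsection{Augmentations}\label{subsec:aug}

The following operation is due to Maffray and Reed~\cite{MR}. An edge $xy$ of a graph is \emph{flat} if it lies in no triangle. To \emph{augment} it, replace $x$ and $y$ by two new non-empty cliques $X$ and $Y$. Join all of $X$ to the neighbors of $x$ other than $y$, join all of $Y$ to the neighbors of $y$ other than $x$, and put an arbitrary non-empty set of edges between $X$ and $Y$. An \emph{augmentation} of a graph is the result of augmenting pairwise disjoint flat edges.

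Let $D$ be a clique-acyclic super-orientation of a graph covered by two disjoint non-empty cliques $X$ and $Y$. Number the vertices of $X$ as $x_1,x_2,\ldots$ in such a way that $x_{i'}\to x_i$ whenever $i<i'$. Such a numbering is obtained by removing sinks one after the other. Number the vertices of $Y$ as $y_1,y_2,\ldots$ in the same way. The next lemma merges initial segments of the two numberings into a single list, which will serve as a preference list in a stable marriage instance.

\begin{lemma}\label{lem:list}
Up to exchanging the names of $X$ and $Y$, one can compute in polynomial time integers $r\geq 1$ and $t\geq 0$, and a list $L$ interleaving the sequences $x_1,\ldots,x_r$ and $y_1,\ldots,y_t$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{last} The list ends with $x_r$. If it has another entry, then the entry just before $x_r$ is $y_t$.
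\item\label{single} For $v\in L$, let $L_v$ be the set formed by $v$ and the entries before it. Then $D[L_v]$ has a kernel consisting of one vertex, which lies in the same clique $X$ or $Y$ as $v$.
\item\label{double} If $t<|Y|$, then $D[L\cup\{y_{t+1}\}]$ has a kernel that meets both $X$ and $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The underlying graph is the complement of a bipartite graph, so it is perfect. By the Boros--Gurvich theorem, each induced subdigraph of $D$ has a kernel. Such a kernel has at most two vertices and can be found by enumeration.

Start with the empty list $L$, and repeat the following step while both $X$ and $Y$ have unlisted vertices. Let $x_i$ and $y_j$ be the first unlisted vertices, and compute a kernel of $D[L\cup\{x_i,y_j\}]$. If this kernel is contained in $X$, append $y_j$. If it is contained in $Y$, append $x_i$. If it meets both cliques, leave the loop.

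By symmetry, we may assume that the last vertex appended, if any, belongs to $Y$. Then $X$ still has an unlisted vertex. Call the first one $x_r$ and append it. Property~\ref{last} holds. If $t<|Y|$, then the loop ended on a kernel meeting both cliques, which gives~\ref{double}.

Let us check~\ref{single} for $v=x_a$. If $L_v$ contains no vertex of $Y$, take $\{x_1\}$. Otherwise, let $y_j$ be the last vertex of $Y$ in $L_v$. It was appended because a kernel $\{x_h\}$ of $D[\{x_1,\ldots,x_i,y_1,\ldots,y_j\}]$ had been found, where $h\leq i\leq a$. By the choice of the numbering, $x_h$ also absorbs $x_{i+1},\ldots,x_a$. Thus $\{x_h\}$ is a kernel of $D[L_v]$. The argument for $v\in Y$ is the same, since all entries before $v$ were appended within the loop.
\end{proof}

\section{Proof of Theorem~\ref{thm:orient}}

Theorem~\ref{thm:orient} is the case $T_0=F=\varnothing$ of the following statement, in which some vertices may be prescribed and others forbidden.

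\begin{proposition}\label{prop:forced}
Let $D=(V,A)$ be a clique-acyclic orientation with no fan-out claw, and let $T_0,F\subseteq V$. In polynomial time, one can find a kernel that contains $T_0$ and is disjoint from $F$, or decide that there is none.
\end{proposition}

\begin{proof}
Set $T=T_0$ and examine the vertices one at a time, in any order. When $v$ is examined, test by linear programming whether some $f\in P(D)$ is equal to $1$ on $T\cup\{v\}$ and to $0$ on $F$. If so, add $v$ to $T$. At the end, return $T$ if it is a kernel disjoint from $F$, and otherwise report that there is no solution.

The algorithm solves $|V|$ linear programs with $O(|V|)$ constraints and coefficients in $\{0,1\}$, so it is polynomial. Any set that it returns is a solution. It remains to show that it returns a set whenever a solution exists.

In that case, we claim that at every stage some kernel disjoint from $F$ contains $T$. This is true initially. Suppose that $K$ is such a kernel, and that $v$ is added to $T$ because of a point $f\in P(D)$. Proposition~\ref{prop:persist} provides a kernel $K'$ with $T\cup\{v\}\subseteq K'\subseteq K\cup\supp f$. Both $K$ and $\supp f$ are disjoint from $F$, hence so is $K'$. This proves the claim.

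Let $K$ be a kernel disjoint from $F$ that contains the final set $T$. When a vertex $v\in K$ was examined, the point $\one_K$ was feasible for the test, so $v$ was added. Hence $T=K$.
\end{proof}

\begin{remark}
One can branch on each vertex in turn, putting it in $T_0$ or in $F$, and discard the branches without a solution by Proposition~\ref{prop:forced}. This lists all kernels of $D$ with polynomial delay.
\end{remark}

\section{Proof of Theorem~\ref{thm:super}}

We use two known results. A \emph{clique-cutset} is a clique whose removal leaves a disconnected graph.

\begin{lemma}[Pass-Lanneau, Igarashi, and Meunier~{\cite[Proposition~1]{PIM}}]\label{lem:cutset}
Let $\Dc$ and $\Dc_0$ be classes of clique-acyclic super-orientations of perfect graphs, both closed under taking induced subdigraphs. Assume that $\Dc_0$ contains all members of $\Dc$ that have no clique-cutset. If kernels can be computed in polynomial time in $\Dc_0$, then the same is true in $\Dc$.
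\end{lemma}

\begin{lemma}[Chv\'atal and Sbihi~\cite{CS}, Maffray and Reed~\cite{MR}; see~{\cite[Section~3]{PIM}}]\label{lem:structure}
Let $G$ be an induced subgraph of a claw-free perfect graph without a clique-cutset. If $G$ has a stable set of more than $9$ vertices, then $G$ is an augmentation of the line-graph of a bipartite multigraph, and such a description of $G$ can be computed in polynomial time.
\end{lemma}

We also need the theorem of Gale and Shapley~\cite{GS}, whose algorithm applies without change to multigraphs. Suppose that each vertex of a bipartite multigraph ranks its incident edges strictly. Then one can compute in polynomial time a \emph{stable matching}: a matching $M$ such that each edge $e\notin M$ has an end at which an edge of $M$ is ranked above $e$.

\begin{proposition}\label{prop:aug}
Let $G$ be given as an augmentation of the line-graph of a bipartite multigraph $B$. A kernel of any clique-acyclic super-orientation $D$ of $G$ can be computed in polynomial time.
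\end{proposition}

\begin{proof}
We first describe $G$ in terms of $B$. Let $xy$ be one of the augmented flat edges. By flatness, any common end of the edges $x$ and $y$ of $B$ has degree two. If $x$ and $y$ are parallel, they form a connected component of $B$, which we redraw as a path. We may therefore write $x=cb$ and $y=bd$, with $c\neq d$ and $b$ of degree two. Call $b$ a \emph{center}. Since the augmented edges are disjoint, neither $c$ nor $d$ is a center. The edges of $B$ that are not incident to a center are vertices of $G$, and we call them \emph{plain}.

For each vertex $c$ of $B$ that is not a center, let $Q_c$ consist of the plain edges at $c$, together with the cliques that replace the other edges at $c$. Each $Q_c$ is a clique of $G$. Each edge of $G$ either lies inside some $Q_c$, or joins the two cliques $X$ and $Y$ of one augmented edge. Order each $Q_c$ by removing sinks one after the other, so that $u\to v$ whenever $v$ precedes $u$ in $Q_c$.

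We now build a bipartite multigraph $B'$ whose edges are vertices of $G$. Keep all plain edges. Consider a center $b$, with its cliques $X\subseteq Q_c$ and $Y\subseteq Q_d$ numbered according to the orders of $Q_c$ and $Q_d$. Apply Lemma~\ref{lem:list} to $D[X\cup Y]$, exchanging the names $c$ and $d$ if the names $X$ and $Y$ are exchanged. Replace the two edges at $b$ by
\begin{itemize}
\item parallel edges $x_1,\ldots,x_r$ between $b$ and $c$,
\item parallel edges $y_1,\ldots,y_t$ between $b$ and $d$,
\item if $t<|Y|$, an edge $y^*=y_{t+1}$ between $d$ and a new vertex of degree one.
\end{itemize}
The center $b$ ranks its edges according to $L$, later entries being better. Each vertex $c$ of $B$ that is not a center ranks its edges according to $Q_c$, earlier elements being better. Compute a stable matching $M$ of $B'$. Say that a vertex $v\in Q_c$ is \emph{outranked} at $c$ if $M$ has an edge at $c$ that precedes $v$ in $Q_c$. If $v$ is outranked at $c$, then so are all later vertices of $Q_c$.

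For each center $b$, we find a stable set $S_b\subseteq X\cup Y$ with two properties.
\begin{enumerate}[label=(\alph*)]
\item\label{pa} The set $S_b$ meets $X$ if and only if $M$ does. In that case, the vertex of $S_b\cap X$ is equal to the element of $M\cap X$ or precedes it in $Q_c$. The same holds for $Y$ and $Q_d$.
\item\label{pb} Each vertex of $(X\cup Y)\setminus S_b$ has an out-neighbor in $S_b$ or is outranked.
\end{enumerate}
The stability of $M$ gives the following facts. If $b$ is unmatched, all entries of $L$ are outranked. If $b$ is matched by $v$, all entries of $L$ after $v$ are outranked. If $y^*$ exists and is not in $M$, it is outranked.

Assume first that $y^*$ does not exist or is not in $M$. If $b$ is unmatched, then $x_1$ and $y_1$ are outranked, and we take $S_b=\varnothing$. If $b$ is matched by $v$, we take for $S_b$ the kernel of $D[L_v]$ given by Lemma~\ref{lem:list}\ref{single}. Property~\ref{pa} holds, and $S_b$ absorbs both $L_v$ and the clique, $X$ or $Y$, that contains $v$. In the other clique, consider the first vertex outside $L_v$, if there is one. Since $L$ ends with $x_r$, this vertex is an entry of $L$ after $v$ or it is $y^*$. It is therefore outranked, as are the vertices that follow it. This gives~\ref{pb}.

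Assume now that $y^*\in M$. If $b$ is matched by $x_r$, we take for $S_b$ the kernel given by Lemma~\ref{lem:list}\ref{double}. It satisfies~\ref{pa} and absorbs all of $X\cup Y$. If $b$ is not matched by $x_r$, then $t=0$. Indeed, by Lemma~\ref{lem:list}\ref{last}, the edge $y_t$ would otherwise violate stability: $d$ ranks it above $y^*$, and $b$ ranks only $x_r$ above it. By Lemma~\ref{lem:list}\ref{last} again, $L$ is reduced to $x_1$. So $b$ is unmatched and $x_1$ is outranked. Since $y^*=y_1$, the set $S_b=\{y_1\}$ satisfies~\ref{pa} and~\ref{pb}.

Let $K$ be the union of the sets $S_b$ and of the set of plain edges of $M$. By~\ref{pa}, each $Q_c$ contains at most one vertex of $K$. Since the sets $S_b$ are stable, $K$ is stable. By~\ref{pa} again, a vertex outranked at $c$ is preceded in $Q_c$ by a vertex of $K$, and thus has an out-neighbor in $K$. Each plain edge outside $M$ is outranked at one of its ends, by the stability of $M$. All other vertices outside $K$ are covered by~\ref{pb}. Hence $K$ is a kernel of $D$, and all steps of its construction take polynomial time.
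\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
Let $\Dc$ be the class of clique-acyclic super-orientations of claw-free perfect graphs. Let $\Dc_0$ consist of the members of $\Dc$ that have no clique-cutset, together with their induced subdigraphs. A digraph in $\Dc_0$ has a kernel by the Boros--Gurvich theorem. We look for one among the sets of at most $9$ vertices. If none is found, the digraph has a stable set of more than $9$ vertices, and Lemma~\ref{lem:structure} and Proposition~\ref{prop:aug} yield a kernel in polynomial time. Lemma~\ref{lem:cutset} extends this algorithm from $\Dc_0$ to $\Dc$.
\end{proof}

\section{Hard cases}

\subsection{The other orientations of the claw}

\begin{proposition}\label{prop:claws}
Deciding the existence of a kernel is NP-complete for clique-acyclic orientations of maximum degree three in which every induced claw is a fan-out claw.
\end{proposition}

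\begin{proof}
Fraenkel~\cite{Fraenkel} proved NP-completeness for digraphs $D=(V,A)$ in which all in-degrees and out-degrees are at most two and all total degrees are at most three. Given such a digraph, build $D'$ as follows. Replace each arc $e=(u,v)$ by a path $u\to e'\to e''\to v$. Then, for each vertex $u$ with two outgoing arcs $e_1$ and $e_2$ in $D$, add the arc $e_2'\to e_1'$.

The digraph $D'$ is an orientation of maximum degree three. Its only triangles are the sets $\{u,e_1',e_2'\}$, and they are not directed. The center of an induced claw has degree three and lies in no triangle. It is thus a vertex of $V$ with two in-neighbors and one out-neighbor.

A set is a kernel exactly when it consists of the vertices that have no out-neighbor in it. For a set $K'$ of vertices of $D'$, this condition at the new vertices reads as follows, where $e=(u,v)$.
\begin{itemize}
\item $e''\in K'$ if and only if $v\notin K'$.
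\item If $e'$ is not the tail of an added arc, then $e'\in K'$ if and only if $v\in K'$.
\item If $e'$ is the tail of an added arc, then $e'\in K'$ if and only if $v\in K'$ and the other out-neighbor of $u$ in $D$ is not in $K'$.
\end{itemize}
These rules extend each subset $K$ of $V$ to a unique set $K'$. A vertex of $V$ then has an out-neighbor in $K'$ in the digraph $D'$ if and only if it has one in $K$ in the digraph $D$. The kernels of $D$ and those of $D'$ are therefore in bijection.
\end{proof}

Together with Theorem~\ref{thm:orient}, this settles the complexity of the existence problem for clique-acyclic orientations that exclude any given set of orientations of the claw. The problem is polynomial if the set contains the fan-out claw, and NP-complete otherwise.

\subsection{Super-orientations of imperfect graphs}

The last result is a variant of Ronn's theorem on stable roommates with ties~\cite{Ronn}. We include a proof because we need the instances to be clique-acyclic.

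\begin{proposition}\label{prop:ties}
Deciding the existence of a kernel is NP-complete for clique-acyclic super-orientations of line-graphs of triangle-free graphs.
\end{proposition}

\begin{proof}
Let $B$ be a bipartite graph in which each vertex ranks its incident edges, with ties allowed. Define a super-orientation $D_B$ of its line-graph by putting $e\to e'$ when the common end of $e$ and $e'$ ranks $e'$ at least as high as $e$. The kernels of $D_B$ are the weakly stable matchings of $B$, and deciding whether one of them is a perfect matching is NP-complete~\cite{IMMM}.

At each vertex $v$ of $B$, attach a new cycle of length five with consecutive edges $e_1,\ldots,e_5$, where $e_1$ and $e_5$ are incident to $v$. Extend $D_B$ to a super-orientation $D$ of the new line-graph by adding the arcs $e_1\to e_2\to e_3\to e_4\to e_5\to e_1$, and arcs from $e_1$ and $e_5$ to all edges of $B$ at $v$. The new graph is triangle-free, so each clique of its line-graph consists of edges with a common end. Such a clique has a sink, and so $D$ is clique-acyclic.

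Let $K$ be a kernel of $D$. No arc leaves $D_B$, so the edges of $B$ in $K$ form a kernel of $D_B$. They cover each vertex $v$ of $B$, since otherwise $K$ would induce a kernel of the directed cycle of length five attached at $v$. Conversely, a kernel of $D_B$ that is a perfect matching becomes a kernel of $D$ when the edges $e_2$ and $e_4$ of each attached cycle are added.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
H.~G. Abeledo and U.~G. Rothblum.
\newblock Stable matchings and linear inequalities.
\newblock {\em Discrete Applied Mathematics}, 54:1--27, 1994.

\bibitem{AH}
R.~Aharoni and R.~Holzman.
\newblock Fractional kernels in digraphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 73:1--6, 1998.

\bibitem{Aziz}
H.~Aziz, P.~Bir\'o, T.~Fleiner, S.~Gaspers, R.~de~Haan, N.~Mattei, and B.~Rastegari.
\newblock Stable matching with uncertain pairwise preferences.
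\newblock {\em Theoretical Computer Science}, 909:1--11, 2022.

\bibitem{BG}
E.~Boros and V.~Gurvich.
\newblock Perfect graphs are kernel solvable.
\newblock {\em Discrete Mathematics}, 159:35--55, 1996.

\bibitem{CK}
K.~Chandrasekaran and K.~Kalathur.
\newblock Polynomial-time stable matching in network hypergraphs.
\newblock arXiv:2608.24728, 2026.

\bibitem{Chvatal}
V.~Chv\'atal.
\newblock On the computational complexity of finding a kernel.
\newblock Technical Report CRM-300, Universit\'e de Montr\'eal, 1973.

\bibitem{CS}
V.~Chv\'atal and N.~Sbihi.
\newblock Recognizing claw-free perfect graphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 44:154--176, 1988.

\bibitem{Csaji}
G.~Cs\'aji.
\newblock Finding integral stable matchings is PPAD-complete: unimodular hypergraphs, network $b$-matchings, and kernels in perfect graphs.
\newblock arXiv:2611.28976, 2026.

\bibitem{Feder}
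T.~Feder.
\newblock A new fixed point approach for stable networks and stable marriages.
\newblock {\em Journal of Computer and System Sciences}, 45:233--284, 1992.

\bibitem{Fraenkel}
A.~S. Fraenkel.
\newblock Planar kernel and Grundy with $d\leq 3$, $d_{out}\leq 2$, $d_{in}\leq 2$ are NP-complete.
\newblock {\em Discrete Applied Mathematics}, 3:257--262, 1981.

\bibitem{GS}
D.~Gale and L.~S. Shapley.
\newblock College admissions and the stability of marriage.
\newblock {\em The American Mathematical Monthly}, 69:9--15, 1962.

\bibitem{Irving}
R.~W. Irving.
\newblock An efficient algorithm for the ``stable roommates'' problem.
\newblock {\em Journal of Algorithms}, 6:577--595, 1985.

\bibitem{IMMM}
K.~Iwama, D.~Manlove, S.~Miyazaki, and Y.~Morita.
\newblock Stable marriage with incomplete lists and ties.
\newblock In {\em Proceedings of ICALP 1999}, Lecture Notes in Computer Science 1644, pages 443--452, 1999.

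\bibitem{Jartoux}
B.~Jartoux.
\newblock Counting kernels in directed graphs with arbitrary orientations.
\newblock arXiv:2202.04476, 2022.

\bibitem{Maffray}
F.~Maffray.
\newblock Kernels in perfect line-graphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 55:1--8, 1992.

\bibitem{MR}
F.~Maffray and B.~A. Reed.
\newblock A description of claw-free perfect graphs.
\newblock {\em Journal of Combinatorial Theory, Series B}, 75:134--156, 1999.

\bibitem{MS}
E.~W. Mayr and A.~Subramanian.
\newblock The complexity of circuit value and network stability.
\newblock {\em Journal of Computer and System Sciences}, 44:302--323, 1992.

\bibitem{NT}
G.~L. Nemhauser and L.~E. Trotter.
\newblock Vertex packings: structural properties and algorithms.
\newblock {\em Mathematical Programming}, 8:232--248, 1975.

\bibitem{vNM}
J.~von Neumann and O.~Morgenstern.
\newblock {\em Theory of Games and Economic Behavior}.
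\newblock Princeton University Press, 1944.

\bibitem{PIM}
A.~Pass-Lanneau, A.~Igarashi, and F.~Meunier.
\newblock Perfect graphs with polynomially computable kernels.
\newblock {\em Discrete Applied Mathematics}, 272:69--74, 2020.
\newblock Numbering follows arXiv:1801.02253.

\bibitem{Ronn}
E.~Ronn.
\newblock NP-complete stable matching problems.
\newblock {\em Journal of Algorithms}, 11:285--304, 1990.

\bibitem{TS}
C.-P. Teo and J.~Sethuraman.
\newblock The geometry of fractional stable matchings and its applications.
\newblock {\em Mathematics of Operations Research}, 23:874--891, 1998.

\bibitem{Xiao}
H.~Xiao.
\newblock Kernels in line multigraphs and stable matchings: hereditary integrality and total dual integrality.
\newblock arXiv:2612.32165, 2026.

\end{thebibliography}

\end{document}
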